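\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Stability of the Logit Dynamics in Population Games via Banach's Fixed Point Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cianfanelli and Como that monotone separable population games have a globally asymptotically stable logit equilibrium at every noise level. We show, by changing one coordinate at a time, that a damped version of the logit choice function is a Banach contraction. Existence, uniqueness, exponential convergence, and smooth dependence on the noise then follow together. The same criterion yields their two theorems on general population games, for low and for large noise. One clause of the original statement, that the equilibria converge to a single point as the noise vanishes, is false: we give a counterexample on two parallel links, prove convergence to the set of Nash equilibria, and recover the clause for analytic and for piecewise polynomial rewards.
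\end{abstract}

\section{Introduction}
Population games describe large societies of anonymous agents, such as the users of a road network \cite{sandholm}. Under the logit dynamics, these agents keep revising their actions and favor those with higher reward, up to a noise. Global convergence is classical for games with a concave potential and for contractive games \cite{sandholm,hofbauer}. Congestion models in which the populations perceive different costs need not belong to either class.

Cianfanelli and Como \cite{CC}, building on \cite{CC19,CCT}, proved three stability theorems. In every population game, strict Nash equilibria give rise to stable logit equilibria for low noise, and there is a globally exponentially stable logit equilibrium for large noise. Their principal result is that, in \emph{monotone separable} games, global asymptotic stability holds for every noise level.

Our contribution has two parts. First, we derive the three theorems from one elementary criterion (Lemma~\ref{lem:banach}): it is enough that some average of the identity and the logit choice function be a contraction in some norm. For monotone separable games, the criterion is checked without taking a derivative. We keep the hypotheses and the theorem numbering of \cite{CC}, and we use none of its results.

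Second, we correct one clause of \cite[Theorem 3(ii)]{CC}, which asserts that the curve of logit equilibria has a limit as the noise vanishes. Example~\ref{ex:osc} shows that this limit may fail to exist. Theorem~\ref{thm:main} proves all the other assertions, with an exponential rate in addition, and shows that every accumulation point of the curve is a Nash equilibrium. Proposition~\ref{prop:limit} gives conditions under which the limit does exist.

The closest earlier proof, and to our knowledge the simplest, is that of \cite{CC}. It derives differential equations for certain aggregate masses, computes their Jacobians, and applies an $l_1$-contraction lemma. That lemma is proved by differentiating the $l_1$-distance along solutions and by quoting an existence theorem from contraction theory. Convergence is then transferred to the full state, and Gershgorin's theorem is used to obtain a smooth curve. From that proof we retain two observations: the logit choice has product form, and congesting one option diverts players to the others. All the steps just listed are replaced by one Lipschitz inequality.

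The devices we use are known. Crandall and Tartar \cite{CT} showed that mass-preserving, order-preserving maps are $l_1$-nonexpansive. Adding a multiple of the identity to gain order preservation is the uniformization trick for Markov chains. Weighted sums of norms are a standard way to handle cascades \cite{sontag}. Contraction of a small Euler step is usually deduced from contraction of the flow \cite{bullo}, whereas here the step is the easier object and is treated first. For large noise, contraction of the undamped map is a standard argument; see \cite{wang} for a sharp version with affine rewards.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} contains the criterion, the three theorems, and the counterexample. Section~\ref{sec:routing} treats routing games, and Section~\ref{sec:conclusion} concludes.

\subsection*{Notation}
We write $\|\cdot\|$ for the $l_1$-norm, which is also the norm used for Lipschitz constants. The vector $\delta^{(a)}$ is the unit vector of coordinate $a$.

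\section{Model}\label{sec:model}
This section recalls the setting of \cite{CC} and proves the few standard facts that we need.

\subsection{Population games}
Let $\mc P$ be a finite set of populations. Population $p$ has mass $v_p>0$ and a finite nonempty action set $\mc S_p$, and $\mc S=\bigcup_p\mc S_p$. The configurations form the polytope $\mc X$ of all $x$ in $\R_+^{\mc S\times\mc P}$ with $\sum_ix_{ip}=v_p$ and $x_{ip}=0$ for $i\notin\mc S_p$. The reward function $r:\mc X\to\R^{\mc S\times\mc P}$ is Lipschitz on $\mc X$ and $\mc C^1$ on its relative interior.

A configuration $x$ is a \emph{Nash equilibrium} if $x_{ip}>0$ implies $r_{ip}(x)\ge r_{jp}(x)$ for all $j$ in $\mc S_p$. It is \emph{strict} if these inequalities are strict for $j\ne i$, which forces each population to use a single action. The Nash equilibria form the set $\mc X^*$.

\subsection{Logit dynamics}
For a noise level $\eta>0$, the logit choice function is
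\begin{equation}\label{eq:F}
F_{ip}(x,\eta)=\frac{v_p\exp(r_{ip}(x)/\eta)}{\sum_{j\in\mc S_p}\exp(r_{jp}(x)/\eta)}\,,\qquad i\in\mc S_p\,,
\end{equation}
with $F_{ip}=0$ for $i\notin\mc S_p$. We write $F(x)$ when $\eta$ is fixed. This is a Lipschitz map from $\mc X$ into its relative interior. The logit dynamics are
\begin{equation}\label{eq:logit}
\dot x=F(x,\eta)-x\,,
\end{equation}
or, equivalently,
$$x(t)=e^{-t}x(0)+\int_0^te^{s-t}F(x(s))\,\mathrm ds\,.$$
The right-hand side is an average of $x(0)$ and values of $F$. Picard iteration therefore gives a unique global solution in $\mc X$, and this solution never leaves a closed convex set that contains $x(0)$ and that $F$ maps into itself.

The fixed points of $F(\cdot,\eta)$ are the \emph{logit equilibria}. The limits of convergent sequences of logit equilibria with noise levels $\eta_n\to0$ are the \emph{limit logit equilibria}, and they form the set $\mc X^{(0)}$. The next lemma is standard \cite{MP}.

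\begin{lemma}\label{lem:limits}
In every population game:
\begin{enumerate}
\item[(i)] as $\eta\to+\infty$, logit equilibria converge to the uniform configuration, with entries $v_p/|\mc S_p|$ for $i$ in $\mc S_p$;
\item[(ii)] $\mc X^{(0)}\subseteq\mc X^*$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(i) Since $r$ is bounded, the exponents in \eqref{eq:F} tend to $0$ uniformly.

(ii) Let $x^n=F(x^n,\eta_n)\to x$ with $\eta_n\to0$. If $r_{ip}(x)<r_{jp}(x)$ for some $i,j$ in $\mc S_p$, then
$$x^n_{ip}\le v_p\exp\big((r_{ip}(x^n)-r_{jp}(x^n))/\eta_n\big)\to0\,,$$
so $x_{ip}=0$.
\end{IEEEproof}

\subsection{Notions of stability}
A logit equilibrium $x^{(\eta)}$ is \emph{asymptotically stable} if it is Lyapunov stable for \eqref{eq:logit} and attracts a neighborhood of itself in $\mc X$. It is \emph{globally asymptotically stable} if, in addition, it attracts all of $\mc X$. As in \cite{CC}, it is \emph{globally exponentially stable} if, for some $\alpha>0$, all solutions satisfy $\|x(t)-x^{(\eta)}\|\le e^{-\alpha t}\|x(0)-x^{(\eta)}\|$.

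\section{Main Results}\label{sec:results}
We start with the criterion and then apply it three times. Section~\ref{sec:sep}, on monotone separable games, can be read directly after Section~\ref{sec:criterion}.

\subsection{A fixed point criterion}\label{sec:criterion}
\begin{lemma}\label{lem:banach}
Let $\mc K\subseteq\mc X$ be nonempty, closed, and convex, and let $I\subseteq(0,+\infty)$ be an open interval. Suppose that, for each $\eta$ in $I$, $F$ maps $\mc K$ into the interior of $\mc K$ relative to $\mc X$ (this is automatic for $\mc K=\mc X$), and that
\begin{equation}\label{eq:crit}
\|c(x-y)+F(x)-F(y)\|_*\le\big(c+\tfrac12\big)\|x-y\|_*
\end{equation}
for all $x,y$ in $\mc K$, where the constant $c\ge0$ and the norm $\|\cdot\|_*$ may depend on $\eta$. Then:
\begin{enumerate}
\item[(i)] $\mc K$ contains exactly one logit equilibrium $x^{(\eta)}$ for each $\eta$ in $I$;
\item[(ii)] $x^{(\eta)}$ is asymptotically stable and, for $x(0)$ in $\mc K$,
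$$\|x(t)-x^{(\eta)}\|_*\le e^{-t/2}\|x(0)-x^{(\eta)}\|_*\,;$$
\item[(iii)] $\eta\mapsto x^{(\eta)}$ is $\mc C^1$ on $I$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(i) The map $x\mapsto(cx+F(x))/(c+1)$ is a contraction of $\mc K$ with the same fixed points as $F$. Apply Banach's theorem.

(ii) The solution stays in $\mc K$, and $u=e^{(c+1)t}(x-x^{(\eta)})$ satisfies
$$\dot u=e^{(c+1)t}\big(c(x-x^{(\eta)})+F(x)-F(x^{(\eta)})\big)\,.$$
Hence $\|\dot u\|_*\le(c+\frac12)\|u\|_*$, and Gronwall's inequality gives the estimate. Stability follows because $\mc K$ is a neighborhood of $x^{(\eta)}=F(x^{(\eta)})$ in $\mc X$.

(iii) We work in the affine hull of $\mc X$, where $F$ is $\mc C^1$ near $(x^{(\eta)},\eta)$. If the derivative $D_xF$ at this point fixes a vector $h$, then \eqref{eq:crit} with $y=x^{(\eta)}$, $x=y+sh$, and $s\to0$ gives $(c+1)\|h\|_*\le(c+\frac12)\|h\|_*$, so $h=0$. The implicit function theorem thus yields a local $\mc C^1$ branch of fixed points in $\mc K$, which equals $x^{(\eta)}$ by (i).
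\end{IEEEproof}

\subsection{Strict Nash equilibria and low noise}
\begin{theorem}\label{thm:low}
Let $x^*$ be a strict Nash equilibrium of a population game. There are $\tilde\eta>0$ and a differentiable curve $(x^{(\eta)})_{0\le\eta<\tilde\eta}$ with $x^{(0)}=x^*$ such that $x^{(\eta)}$ is an asymptotically stable logit equilibrium for $0<\eta<\tilde\eta$. In particular, $x^*\in\mc X^{(0)}$.
\end{theorem}
\begin{IEEEproof}
Let $s_p$ be the action of population $p$ in $x^*$. Choose $\alpha,\varepsilon>0$ such that $r_{ip}-r_{s_pp}\le-\alpha$ on $\mc K=\{x\in\mc X:\|x-x^*\|\le\varepsilon\}$, for all $p$ and all $i\ne s_p$ in $\mc S_p$. On $\mc K$, the functions $w_{ip}=\exp((r_{ip}-r_{s_pp})/\eta)$, $i\ne s_p$, are at most $e^{-\alpha/\eta}$ and have Lipschitz constants $O(e^{-\alpha/\eta}/\eta)$.

Dividing the numerator and the denominator in \eqref{eq:F} by $\exp(r_{s_pp}/\eta)$ gives $F=\Psi(w)$, where $\Psi$ is smooth on the unit cube, is independent of $\eta$, and satisfies $\Psi(0)=x^*$. So, on $\mc K$, we have $\|F-x^*\|=O(e^{-\alpha/\eta})$ and $F$ has Lipschitz constant $O(e^{-\alpha/\eta}/\eta)$. Lemma~\ref{lem:banach} then applies with $c=0$ and the $l_1$-norm on some interval $(0,\tilde\eta)$. Finally, $\|x^{(\eta)}-x^*\|=O(e^{-\alpha/\eta})=o(\eta)$, so the curve is also differentiable at $0$.
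\end{IEEEproof}

\subsection{Global exponential stability for large noise}
\begin{theorem}\label{thm:large}
For every population game there is $\bar\eta>0$ such that, for each $\eta\ge\bar\eta$, there is a globally exponentially stable logit equilibrium $x^{(\eta)}$. It tends to the uniform configuration as $\eta\to+\infty$.
\end{theorem}
\begin{IEEEproof}
$F$ is a fixed smooth function of $r(x)/\eta$, which stays in a fixed ball for $\eta\ge1$. Its Lipschitz constant is therefore $O(1/\eta)$. Apply Lemma~\ref{lem:banach} with $\mc K=\mc X$, $c=0$, and the $l_1$-norm, and then Lemma~\ref{lem:limits}(i).
\end{IEEEproof}

\subsection{Global stability in monotone separable games}\label{sec:sep}
\begin{definition}[\cite{CC}]\label{def:sep}
A population game is \emph{monotone separable} if $\mc S_p=\mc S=\mc A_1\times\dots\times\mc A_l$ for all $p$, and
$$r_{ip}(x)=\sum_{k=1}^l\varphi^{(k)}_{i_kp}\big(z^{(k)}_{i_k}(x)\big)\,,\quad
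z^{(k)}_a(x)=\sum_p\theta_p\sum_{i:\,i_k=a}x_{ip}\,,$$
for some weights $\theta_p\ge0$ and some non-increasing functions $\varphi^{(k)}_{ap}:\R_+\to\R$.
\end{definition}

Let $Z$ be the linear map $x\mapsto(z^{(k)}_a(x))_{k,a}$ on $\R^{\mc S\times\mc P}$, and let $m=\sum_p\theta_pv_p$. The range of $z^{(k)}_a$ on $\mc X$ is $[0,m]$, or $\{m\}$ if $|\mc A_k|=1$. Let $\mc Z$ be the box formed by these ranges.

Each $\varphi^{(k)}_{ap}$ is Lipschitz on the corresponding range. Indeed, if $|\mc A_k|\ge2$, take actions $i,j$ that differ only in entry $k$, with $i_k=a$. When a fraction $\lambda$ of every population plays $i$ and the rest plays $j$, the Lipschitz function $r_{ip}$ equals $\varphi^{(k)}_{ap}(\lambda m)$ plus a constant.

\begin{theorem}\label{thm:main}
In a monotone separable population game:
\begin{enumerate}
\item[(i)] for every $\eta>0$ there is a globally asymptotically stable logit equilibrium $x^{(\eta)}$, and, for some $M=M(\eta)$, all solutions satisfy
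$$\|x(t)-x^{(\eta)}\|\le Me^{-t/2}\|x(0)-x^{(\eta)}\|\,;$$
\item[(ii)] the curve $\eta\mapsto x^{(\eta)}$ is $\mc C^1$ on $(0,+\infty)$, and $x^{(\eta)}_{ip}\to v_p/|\mc S|$ as $\eta\to+\infty$. As $\eta\to0^+$, the curve approaches the nonempty set $\mc X^{(0)}\subseteq\mc X^*$, which is its set of accumulation points.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Fix $\eta>0$. For $z$ in $\mc Z$, put
$$\pi^{(k)}_{ap}(z)=\frac{\exp(\varphi^{(k)}_{ap}(z^{(k)}_a)/\eta)}{\sum_{b\in\mc A_k}\exp(\varphi^{(k)}_{bp}(z^{(k)}_b)/\eta)}\,,$$
and define $G_{ip}(z)=v_p\prod_k\pi^{(k)}_{i_kp}(z)$ and $H(z)=ZG(z)$. Exponentials turn sums into products, so $F(x)=G(Zx)$. Since $\sum_a\pi^{(k)}_{ap}=1$, we have
$$H^{(k)}_a(z)=\sum_p\theta_pv_p\,\pi^{(k)}_{ap}(z)\,,$$
and the entries of $H$ have the constant sum $lm$. Let $L$ and $c$ be Lipschitz constants of $G$ and $H$ on $\mc Z$.

We claim that
\begin{equation}\label{eq:key}
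z\mapsto cz+H(z)\quad\text{is $c$-Lipschitz on $\mc Z$.}
\end{equation}
Raise a single coordinate $z^{(k)}_a$ by $s>0$. No entry of $H$ other than $H^{(k)}_a$ can decrease, because in its fractions the numerators are unchanged and the denominators do not grow. The entry $H^{(k)}_a$ decreases by at most $cs$. So the increment of $cz+H(z)$ is a nonnegative vector with sum $cs$, and its norm is $cs$. Any two points $z,z'$ of a box are joined by single-coordinate moves of total length $\|z-z'\|$, which proves \eqref{eq:key}.

Now take the norm $\|u\|_*=\|u\|+2L\|Zu\|$. For $x,y$ in $\mc X$, let $u=x-y$ and $d=cu+F(x)-F(y)$. Then $\|d\|\le c\|u\|+L\|Zu\|$ by the choice of $L$, and $\|Zd\|\le c\|Zu\|$ by \eqref{eq:key}. Hence
$$\|d\|_*\le c\|u\|_*+L\|Zu\|\le\big(c+\tfrac12\big)\|u\|_*\,.$$

This is \eqref{eq:crit} on $\mc K=\mc X$, for every $\eta>0$. Lemma~\ref{lem:banach} and the equivalence of norms give (i) and the $\mc C^1$ property. As $x^{(\eta)}$ is the only logit equilibrium, its accumulation points as $\eta\to0^+$ form $\mc X^{(0)}$ by definition. The rest of (ii) follows from Lemma~\ref{lem:limits} and the compactness of $\mc X$.
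\end{IEEEproof}

\begin{remark}
Inequality \eqref{eq:crit} persists when $c$ is increased. The proof thus also covers the discrete-time dynamics $x\mapsto(1-h)x+hF(x)$, which contract $\|\cdot\|_*$ by the factor $1-h/2$ whenever $0<h\le1/(c+1)$.
\end{remark}

\subsection{The vanishing noise limit}
By Theorem~\ref{thm:main}, $\lim_{\eta\to0^+}x^{(\eta)}$ is a limit logit equilibrium whenever it exists. Its existence is asserted in \cite[Theorem 3(ii)]{CC} on the strength of the definition of $\mc X^{(0)}$, but that definition only provides accumulation points. The following game shows that there can be more than one.

\begin{example}\label{ex:osc}
Let $\mc P=\mc S=\{1,2\}$, $l=1$, and $v_p=\theta_p=1$. With $s=x_{11}+x_{12}-1/2$ and $\kappa(s)=2+\sin\log|s|$, set
$$r_{11}=-s^3\,,\qquad r_{12}=-\kappa(s)s^3\,,\qquad r_{21}=r_{22}=0\,,$$
where $r_{12}=0$ at $s=0$. The derivative of $\kappa(s)s^3$ is
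$$s^2\big(6+3\sin\log|s|+\cos\log|s|\big)\ge0\,,$$
and it extends continuously to $s=0$. So the rewards are $\mc C^1$ and the game is monotone separable.

At the logit equilibrium we have $s>0$, since $s\le0$ would give $x_{11},x_{12}\ge1/2$ and hence $s\ge1/2$. With $q=\exp(s^3/\eta)>1$, the equilibrium satisfies
$$x_{11}=\frac1{1+q}\,,\qquad x_{12}=\frac1{1+q^{\kappa(s)}}\,.$$
Since $\kappa\ge1$, we get $1/2<x_{11}+x_{12}\le2/(1+q)$. Thus $q<3$, that is, $0<s^3<\eta\log3$.

So $s$ is a positive continuous function of $\eta$ that tends to $0$ as $\eta\to0^+$. By the intermediate value theorem, there is a vanishing sequence of noise levels along which $\kappa(s)=1$, and another along which $\kappa(s)=3$. Along the first, $x_{11}=x_{12}\to1/4$. If the curve had a limit, then $x_{11}$ and $x_{12}$ would tend to $1/4$ along the second as well. But $x_{11}\to1/4$ gives $q\to3$, and then $x_{12}\to1/28$. Hence $\lim_{\eta\to0^+}x^{(\eta)}$ does not exist.
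\end{example}

This oscillation is absent for the usual reward functions.

\begin{proposition}\label{prop:limit}
In a monotone separable game, $\lim_{\eta\to0^+}x^{(\eta)}$ exists and belongs to $\mc X^{(0)}$ in each of the following cases:
\begin{enumerate}
\item[(i)] the Nash equilibrium is unique;
\item[(ii)] every $\varphi^{(k)}_{ap}$, restricted to $[0,m]$, is polynomial on each of finitely many intervals, or extends to a real analytic function on a neighborhood of $[0,m]$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\section{Application to Heterogeneous Routing Games}\label{sec:routing}
In a routing game, the actions are the routes between two nodes of a directed multigraph. On link $e$, population $p$ pays a nonnegative, non-decreasing cost $\tau_{ep}(y_e)$, where $y_e=\sum_p\theta_p\sum_{i\ni e}x_{ip}$ is the weighted flow. The reward of a route is minus its total cost, and is assumed to be as regular as in Section~\ref{sec:model}. A multigraph is \emph{parallel} if no link lies on two routes. A \emph{series composition} joins otherwise disjoint multigraphs by identifying the destination of each with the origin of the next. We recover \cite[Corollary 1]{CC}, with the same correction as above.

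\begin{corollary}
The conclusions of Theorem~\ref{thm:main} hold for routing games on series compositions of parallel multigraphs in which all routes are available to all populations.
\end{corollary}
\begin{IEEEproof}
Let $\mc A_k$ be the route set of the $k$-th multigraph, so that $\mc S=\prod_k\mc A_k$. Every link of a route $a$ in $\mc A_k$ carries the flow $z^{(k)}_a$. Definition~\ref{def:sep} is therefore met with $\varphi^{(k)}_{ap}=-\sum_{e\in a}\tau_{ep}$.
\end{IEEEproof}

The correction is needed here too. After $1$ is subtracted from all rewards, which leaves $F$ unchanged, Example~\ref{ex:osc} becomes a routing game with positive costs on two parallel links.

\section{Conclusion}\label{sec:conclusion}
We have obtained the three stability theorems of \cite{CC} from one contraction criterion. For low and for large noise, the logit choice function itself contracts, locally and globally, respectively. In monotone separable games, it contracts after damping at every noise level. As the noise vanishes, the equilibria of these games always approach the Nash set, but convergence to a single point requires a further assumption. It would be of interest to identify other network topologies for which some norm satisfies \eqref{eq:crit} at all noise levels.

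\appendix[Proof of Proposition~\ref{prop:limit}]
(i) By Theorem~\ref{thm:main}(ii), the curve has exactly one accumulation point in the compact set $\mc X$.

(ii) We use two published results, which are needed nowhere else in this paper. The structure $\R_{\mathrm{an},\exp}$, that is, the real field with the exponential and all restricted analytic functions, is o-minimal \cite{DM}. A function $(0,+\infty)\to\R$ definable in an o-minimal structure is monotone, possibly constant, on some interval $(0,\varepsilon)$ \cite[Ch.~3, (1.2)]{dries}. The same device gives vanishing discount limits in stochastic games \cite{BGV}.

Under the hypothesis, $F$ is definable in $\R_{\mathrm{an},\exp}$. By uniqueness of the logit equilibrium, the graph of $\eta\mapsto x^{(\eta)}$ is
$$\{(\eta,x):\eta>0,\ x\in\mc X,\ x=F(x,\eta)\}\,,$$
so it is definable too. Each entry of $x^{(\eta)}$ is therefore monotone near $0$ and, being bounded, has a limit. The limit configuration lies in $\mc X^{(0)}$ by definition. \hfill$\blacksquare$

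\end{document}
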